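\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\numberwithin{equation}{section}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\varepsilon}
\def\s{\sigma}\def\t{\tau}\def\ld{\lambda}
\def\O{\Omega}\def\G{\Gamma}
\def\lg{\langle}\def\rg{\rangle}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\CC{\mathbb{C}}
\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}\def\cZ{\mathcal{Z}}\def\cD{\mathcal{D}}
\def\PSL{{\rm PSL}}\def\PSU{{\rm PSU}}\def\SU{{\rm SU}}
\def\PSO{{\rm PSO}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}
\def\Ree{{\rm Ree}}\def\Sz{{\rm Sz}}\def\soc{{\rm soc}}\def\Aut{{\rm Aut}}
\def\PSigmaU{{\rm P\Sigma U}}
\def\N{{\rm N}}\def\Tr{{\rm Tr}}\def\tr{{\rm tr}}
\def\f{\noindent}
\def\demo{\f{\bf Proof}\hskip10pt}
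\def\qed{\hfill$\Box$\par\vskip 3mm}

\begin{document}

\begin{center}
{\bf\large The Burness-Giudici Conjecture on Primitive Groups with\\
Socle $\PSU(3,q)$ or $\Ree(q)$: the Remaining Cases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Saxl graph of a permutation group $G$ on $\O$ joins two points when their stabilizers meet trivially. The Burness-Giudici conjecture asks for a common neighbor of any two vertices when $G$ is primitive of base size two. Chen, Du and Li proved it for socle $\PSU(3,q)$ and point stabilizer containing $\PSO(3,q)$, provided that $G$ is simple or $q$ is large. We prove it for all groups in this family, and show that two distinct vertices have $(\frac19+O(q^{-1/2}))|\O|$ common neighbors. We also settle the action of the groups with socle $\Ree(q)$ on involutions. Together with earlier work, this proves the conjecture for every primitive group whose socle is a simple group of Lie type of rank one. The proofs use eigenvalues, the Weil representation and unitary geometry, and need no computer.
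\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\O$. A subset of $\O$ is a {\em base} if only the identity fixes it pointwise, and $b(G)$ denotes the least size of a base. When $b(G)=2$, the bases of size two are the edges of the {\em Saxl graph} $\Sigma(G)$, so the neighbors of a point are the points of its regular suborbits. Burness and Giudici \cite{BG} introduced this graph and made the following conjecture.

\begin{conj}[BG-Conjecture]
Any two vertices of the Saxl graph of a finite primitive group of base size two have a common neighbor.
\end{conj}

Several families of almost simple groups were treated in \cite{BG}. Burness and Huang \cite{BH} dealt with almost simple groups having soluble stabilizers and with socle $\PSL(2,q)$; for the latter see also Chen and Du \cite{CD}. Rizzoli and Thomas \cite{RT} have since found counterexamples of affine, product and twisted wreath type. They conjecture that no almost simple counterexample exists.

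For the other simple groups of Lie type of rank one, Chen, Du and Li \cite{CDL,CDL2} and Chen and Du \cite{CD2} have proved the conjecture apart from two gaps. Write $T=\soc(G)$ and $M_0=T_\a$.
\begin{itemize}
\item Let $T=\PSU(3,q)$ and $M_0=\PSO(3,q)$, with $q\ge7$ odd. Theorem 1.2 of \cite{CDL} covers $G=T$. For $G\ne T$ it requires $q\ge17^2$ if $3\nmid q+1$, and $q\ge45^2$ if $3\mid q+1$. The computer search in \cite{RT}, for degree at most $10^8$, reaches no further than $q=47$ in this family.
\item Let $T=\Ree(q)$ and $M_0=\ZZ_2\times\PSL(2,q)$. It is shown in \cite{CD2} that $b(G)=2$, but the conjecture is left open there for all $G\neq T$.
\end{itemize}
In both families the valency of $\Sigma(G)$ is about $|\O|/3$, so two neighborhoods are not forced to meet by their size. We close both gaps.

\begin{theorem}\label{main}
Let $q\ge7$ be odd, and let $G$ be a primitive group on $\O$ with socle $\PSU(3,q)$ whose point stabilizer contains $\PSO(3,q)$. Then $b(G)=2$ and the BG-Conjecture holds for $G$. Moreover, any two distinct vertices of $\Sigma(G)$ have
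$$\Bigl(\tfrac19+O(q^{-1/2})\Bigr)|\O|$$
common neighbors, where the implied constant is absolute.
\end{theorem}

\begin{theorem}\label{mainRee}
Let $G$ be a primitive group with socle $T=\Ree(q)$, where $q\geq27$, such that $T_\a\cong\ZZ_2\times\PSL(2,q)$. Then $b(G)=2$ and the BG-Conjecture holds for $G$.
\end{theorem}

The proofs of these theorems do not depend on the results of \cite{CDL,CDL2,CD2,RT}. The conjecture is known for socle $\PSL(2,q)$ by \cite[Theorem 4.22]{BH}. It is known for socle $\PSU(3,q)$ outside the family of Theorem~\ref{main} by \cite[Theorem 1.2 and Section 3]{CDL2}, and for socle $\Sz(q)$ or $\Ree(q)$ outside the family of Theorem~\ref{mainRee} by \cite[Theorem 1.2]{CD2}. Combining these results, the last two of which are preprints, with ours removes the exceptions from \cite[Theorem 1.3]{CDL}.

\begin{theorem}\label{rankone}
The BG-Conjecture holds for every primitive group $G$ with $b(G)=2$ whose socle is $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$.
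\end{theorem}

We do not decide the stronger condition of Burness and Huang \cite{BH2}, that the neighborhood of each vertex meets every regular suborbit of every other vertex.

\vskip 3mm
\f{\bf Outline of the proofs.} In Section 2 we represent the points of $\O$ by antilinear involutions, and join two of them when their product is irreducible. The resulting graph $\G$ is very close to $\Sigma(G)$, and Theorem~\ref{main} is reduced to Theorems~\ref{cyc}, \ref{noncyc} and \ref{rest} on $\G$. Section 3 treats pairs of points in long suborbits by bounding the eigenvalues of $\G$. Here we use the multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Go}, with a separate estimate for the Weil characters, whose degrees are too small for that argument. Section 4 treats the shortest suborbits by a character sum over $\FF_{q^3}$. Section 5 gives direct constructions for the pairs that remain when $q<125$. Theorem~\ref{mainRee} is proved in Section 6 by the method of Section 3.

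\section{$\soc(G)=\PSU(3,q)$ and $M_0=\PSO(3,q)$}

In Sections 2--5, $q=p^m\ge7$ is odd, $d=(3,q+1)$, and
$$F=\FF_q,\qquad K=\FF_{q^2},\qquad E=\FF_{q^3},\qquad L=\FF_{q^6}.$$
For $x\in L$ put $\bar x=x^{q^3}$. For $z\in K$ put $\N(z)=z\bar z$ and $\Tr(z)=z+\bar z$. Fix $i\in K^*$ with $\bar i=-i$. Let $U=\{z\in K\mid \N(z)=1\}$, and let $Z$ be its subgroup of order $d$. The quadratic characters of $U$, $F^*$ and $E^*$ are denoted by $\chi$, $\chi_F$ and $\chi_E$. Groups act on the left.

\subsection{A geometrical description of the action}

Let $V=K^3$, with the standard Hermitian form $(\cdot,\cdot)$, linear in the first variable. A {\em conjugation} is an antilinear involution $\s$ of $V$ with $(\s x,\s y)=(y,x)$. Its fixed vectors form a nondegenerate $3$-dimensional orthogonal space $V_\s$ over $F$, whose points are the Baer subplane used in \cite{CDL}. In coordinates, $\s x=S\bar x$ for a symmetric unitary matrix $S$. Let $\cX$ be the set of conjugations with $\det S=1$. The group $\SU(3,q)$ and the coordinatewise field automorphisms act on $\cX$ by conjugation. Hence $A=\PSigmaU(3,q)$ acts on $\{Z\s\mid\s\in\cX\}$.

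Let $\s\in\cX$. Take an orthogonal basis $v_1,v_2,v_3$ of $V_\s$ and scale it to an orthonormal basis $e_j=c_jv_j$ of $V$. Then $\s e_j=s_je_j$, where $s_j=\bar c_j/c_j$ and $\chi(s_j)=\chi_F((v_j,v_j))$. A change of orthonormal basis multiplies $\det S$ by a square in $U$. So $V_\s$ has square discriminant, and therefore has an orthonormal basis. Thus $\s$ is the conjugate of $x\mapsto\bar x$ by a unitary matrix, whose determinant must be $\pm1$. It follows that $\SU(3,q)$ is transitive on $\cX$, and that the stabilizer of $Z\s$ is $Z\times\SO(V_\s)$.

By \cite[Table 8.5]{BHR}, $M_0=\PSO(3,q)$ is maximal in $T=\PSU(3,q)$, and $A$ is the stabilizer in $\Aut(T)$ of its $T$-class. So in Theorem~\ref{main} we may take
$$\O=\{Z\s\mid\s\in\cX\},\qquad T\le G\le A.$$
We have $|M_0|=q(q^2-1)$ and $n:=|\O|=q^2(q^3+1)/d$. Throughout, $\a=Z\s$ and $\b=Z\t$ are distinct points, and $M_0=T_\a$ is identified with $\SO(V_\s)$.

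The product $\s\t$ lies in $\SU(3,q)$ and is inverted by $\s$ and $\t$. Its characteristic polynomial is
$$P_a(X)=X^3-aX^2+\bar aX-1,\qquad a=\tr(\s\t).$$
If $z\in U$ is an eigenvalue, then its eigenspace is invariant under $\s$ and $\t$. If $z$ is a simple root of $P_a$, the eigenspace is a nonisotropic point. We call $\{\a,\b\}$ {\em cyclic} if all eigenspaces of $\s\t$ have dimension one, that is, if its minimal polynomial is $P_a$.

For nonisotropic $v$, let $r_v\in\SU(3,q)$ be the involution $x\mapsto 2\frac{(x,v)}{(v,v)}v-x$. It commutes with every conjugation that fixes $\lg v\rg$.

\subsection{The graph $\G$}

Let $\cS$ be the set of $a\in K$ for which $P_a$ is irreducible over $K$. The map $x\mapsto x^{-q}$ permutes the roots of $P_a$ and preserves multiplicities. If it fixes no root, it is a $3$-cycle, and so is its square $x\mapsto x^{q^2}$. Hence
\begin{equation}\label{root}
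a\in\cS\iff P_a\hbox{ has no root in }U.
\end{equation}
In this case the roots lie in $C=\{t\in L\mid t^{q^2-q+1}=1\}$. The group $C$ consists of the $t$ with $t\bar t=\N_{L/K}(t)=1$, and $C\cap K=Z$. So $\Tr_{L/K}$ maps $C\setminus Z$ three-to-one onto $\cS$. The set $\cS$ is invariant under $Z$ and under field automorphisms. If $a^d\in F$, then some $Z$-multiple of $a$ lies in $F$, and $P_a$ has a root in $Z$. Thus
\begin{equation}\label{notreal}
a^d\notin F\quad\hbox{for all }a\in\cS.
\end{equation}

Let $\G$ be the graph on $\O$ in which $Z\s$ and $Z\t$ are adjacent when $\tr(\s\t)\in\cS$. It is $A$-invariant. Write $\G(\a,\b)$ for the set of common neighbors of $\a$ and $\b$, and put
$$c=|C/Z|=(q^2-q+1)/d,\qquad \kappa=|M_0|/3.$$
In the {\em field model}, $V=L$, the form is $(x,y)=\Tr_{L/K}(x\bar y)$, and $\s x=\bar x$. Here $V_\s=E$ has square discriminant, since $E/F$ is cyclic of odd degree, and $C\le\SU(V)$ acts by multiplication.

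\begin{lem}\label{singer}
\begin{itemize}
\item[\rm(1)] If $\a$ and $\b$ are adjacent, then $V$ can be identified with the field model so that $\t=t\s$ for some $t\in C\setminus Z$.
\item[\rm(2)] The neighbors of $\a$ form one regular $M_0$-orbit for each element of $\cS/Z$. So $\G$ has valency $k=\kappa(c-1)$, and
\begin{equation}\label{density}
\frac kn=\frac{q-1}{3q}\Bigl(1-\frac{d}{q^2-q+1}\Bigr).
\end{equation}
\item[\rm(3)] Every edge lies in a clique of size $c$. If $d=1$, the clique can be chosen so that each involution $r_v$ fixes one of its vertices.
\end{itemize}
\end{lem}
\demo (1) Put $t=\t\s$. Then $K[t]\cong L$, and on this field both the adjoint map and conjugation by $\s$ are $x\mapsto\bar x$. For $0\ne v\in V_\s$, identify $x\in L$ with $xv$. The form becomes $\Tr_{L/K}(bx\bar y)$ for some $b\in E^*$. The discriminant of $V_\s$ is $\N_{E/F}(b)$ modulo squares, so $b$ is a square in $E$. After replacing $v$ by an $E$-multiple we have $b=1$.

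(2) By (1), the $\t$ with a given trace $a\in\cS$ form one orbit of ${\rm O}(V_\s)=M_0\times\{\pm1\}$. An element of $M_0$ fixing $\b$ centralizes $t$, because $a\ne0$. It is therefore an element $x\in E$ with $x^2=1$ and determinant $1$, so it is trivial.

(3) The points $Zt\s$, $t\in C$, form a clique. If $d=1$, then $\{x\in L\mid x\bar x=1\}=C\times U$. So for $v\ne0$ there is $t\in C$ with $t\bar v\in Uv$, and $t\s$ fixes $\lg v\rg$.\qed

The cliques in (3) come from the classical partition of the plane into Baer subplanes by a Singer group \cite{Br}.

\begin{lem}\label{compare}
\begin{itemize}
\item[\rm(1)] If $q<125$, every edge of $\G$ is a base for $A$. For all $q$, the proportion of the edges at $\a$ that are not bases for $A$ is at most $12q^{2/3}/(q^2-q-2)$.
\item[\rm(2)] At most $q^3(q+1)$ points $\b$ not adjacent to $\a$ have $T_\a\cap T_\b=1$.
\end{itemize}
\end{lem}
\demo (1) Let $a=\tr(\s\t)\in\cS$. If an element of $A$ fixes $\a$ and $\b$, its associated field automorphism fixes $a^d$. So by Lemma~\ref{singer}(2), $\{\a,\b\}$ is a base for $A$ whenever $\FF_p(a^d)=K$. Otherwise, by (\ref{notreal}), $a^d$ lies in the subfield of order $q^{2/r}$ for some odd prime $r\mid m$. The number of such $a$ is at most $d\sum_{j\le m/3}p^{2j}<4q^{2/3}$, while $|\cS|\ge(q^2-q-2)/3$. For $q<125$ such an $r$ exists only when $q=27$. Then $a\in\FF_9$, and $P_a\in\FF_9[X]$ has a root in $K=\FF_{9^3}$, a contradiction.

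(2) A reducible $P_a$ has a simple root in $U$ or is a cube. In the first case some $r_v$ fixes $\a$ and $\b$. In the second we may assume that $\s\t$ is unipotent. Then it fixes a unique isotropic point, which must be one of the $q+1$ isotropic points fixed by $\s$. The stabilizer of an isotropic point contains $q^3$ unipotent elements.\qed

\subsection{The proof of Theorem~\ref{main}}

We use Theorems~\ref{cyc}, \ref{noncyc} and \ref{rest}, which are proved in the next three sections. Every base for $A$ is a base for $G$.

Suppose that $q<125$. By Lemma~\ref{compare}(1), it suffices to show that $\G(\a,\b)\ne\emptyset$. If $d=1$ or $q=11$, this is Theorem~\ref{rest}(1) or (3). Otherwise $d=3$ and $q\ge17$. Then a cyclic pair is covered by Theorems~\ref{cyc}(2) and \ref{rest}(2), and a non-cyclic pair by Theorem~\ref{noncyc}.

Suppose that $q\ge125$. Theorems~\ref{cyc}(1) and \ref{noncyc} give $|\G(\a,\b)|>k/10$. By Lemma~\ref{compare}(1), fewer than $k/50$ edges at each vertex fail to be bases for $A$. So some $\g\in\G(\a,\b)$ forms a base with each of $\a$ and $\b$.

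Finally, the same two theorems give $|\G(\a,\b)|=(\frac19+O(q^{-1/2}))n$. By Lemma~\ref{compare}, the neighborhoods of a vertex in $\G$ and in $\Sigma(G)$ differ in $O(n/q)$ points. This gives the stated estimate.\qed

\section{A lower bound of $|\G(\a,\b)|$ for cyclic pairs}

This section proves the following theorem.

\begin{theorem}\label{cyc}
Let $\{\a,\b\}$ be cyclic.
\begin{itemize}
\item[\rm(1)] We have $|\G(\a,\b)|=(\frac19+O(q^{-1/2}))n$, and $|\G(\a,\b)|>k/10$ if $q\ge125$.
\item[\rm(2)] If $q\ge17$ and $\G(\a,\b)=\emptyset$, then $\b=r_v\a$ for a unit vector $v$ with $\N((\s v,v))\ne1$.
\item[\rm(3)] If $q=11$ and $\G(\a,\b)=\emptyset$, then $\tr(\s\t)^3\in F$, and $\s\t$ is not a scalar multiple of a unipotent element.
\end{itemize}
\end{theorem}

\subsection{Measure the eigenvalues}

The first lemma applies to any regular graph, and will be used again in Section 6. An eigenvalue of the adjacency matrix is {\em nontrivial} if it has an eigenvector orthogonal to the constant functions.

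\begin{lem}\label{mix}
Let a graph have $n$ vertices and valency $k>0$, and put $\rho=(n-k)/k$. Let $D>0$.
\begin{itemize}
\item[\rm(1)] An eigenvalue $\theta$ having at least $D$ independent eigenvectors orthogonal to the constants satisfies $\theta^2\le k(n-k)/D$.
\item[\rm(2)] Suppose that every nontrivial eigenvalue satisfies this inequality. If each of $h$ vertices has exactly $N$ common neighbors with a given vertex $\a$, then
$$\Bigl|N-\frac{k^2}n\Bigr|\le\frac{k^2}{n}\,\rho\sqrt{\frac n{Dh}}.$$
\end{itemize}
\end{lem}
\demo Let $B$ be the adjacency matrix with $k/n$ subtracted from every entry. Then $\tr B^2=k(n-k)$, which gives (1). The $(\a,\b)$-entry of $B^2$ is the number of common neighbors of $\a$ and $\b$, less $k^2/n$. If $\delta_\a$ is the indicator function of $\a$, then
$$h\Bigl(N-\frac{k^2}n\Bigr)^2\le\|B^2\delta_\a\|^2\le\frac{k(n-k)}D\|B\delta_\a\|^2=\frac{k^2(n-k)^2}{Dn}.$$
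This gives (2).\qed

We return to $\G$, and put $D=(q-1)c$. The form $\Tr(i(x,y))$ makes $V$ a symplectic space over $F$, so $\SU(3,q)\le\Sp(6,q)$. Let $\omega$ be a Weil representation of $\Sp(6,q)$, of degree $q^3$.

\begin{prop}\label{degrees} {\rm\cite{SF,Ge,TZ}}
The nontrivial irreducible characters of $\SU(3,q)$ of degree less than $D$ have degree $q^2-q$ or $q^2-q+1$. They are the constituents of the restriction of $\omega$.
\end{prop}

\begin{lem}\label{eigen}
Every nontrivial eigenvalue $\theta$ of $\G$ satisfies $\theta^2\le k(n-k)/D$.
\end{lem}
\demo Take a nontrivial irreducible $T$-submodule $\cR$ of $\CC^\O$ in the $\theta$-eigenspace. By Lemma~\ref{mix}(1) and Proposition~\ref{degrees}, we may assume that $\cR$ is a constituent of $\omega$. We use the field model.

\vskip 2mm
{\it Step 1: Express $\theta$ in terms of $C$.}
Let $w$ be the projection of $\delta_\a$ to $\cR$, scaled to length one. It is fixed by $M_0$, and $w(g\a)/w(\a)=\lg w,gw\rg$ for $g\in T$. By Lemma~\ref{singer}, the points $xt\a$, with $x\in M_0$ and $1\ne t\in C/Z$, run three times through the neighbors of $\a$. Hence
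\begin{equation}\label{theta}
\theta=\kappa\sum_{1\neq t\in C/Z}\lg w,tw\rg=\kappa\Bigl(\frac1c\Bigl\|\sum_{t\in C/Z}tw\Bigr\|^2-1\Bigr).
\end{equation}

{\it Step 2: Use a symplectic spread.}
We recall the Schr\"odinger model of $\omega$ on $\CC^E$; see \cite{Ge}. For a nontrivial additive character $\psi$ of $F$ and $x,y\in E$, put
$$(\pi(x+iy)\phi)(e)=\psi\bigl((y,e+x/2)\bigr)\phi(e+x).$$
Then $\omega(g)\pi(v)\omega(g)^{-1}=\pi(gv)$, and $M_0=\SO(E)$ acts by permuting $E$. For a Lagrangian subspace $\Lambda$, the operator $\Pi_\Lambda=q^{-3}\sum_{v\in\Lambda}\pi(v)$ is an orthogonal projection of rank one.

The subspaces $uE$, $u\in L^*/E^*$, are Lagrangian and partition the nonzero vectors; compare the use of spreads in \cite{CCKS}. Summing over $y$ shows that $q^{-3}\sum_{v\in V}\pi(v)$ sends $\phi(e)$ to $\phi(-e)$. Hence, as Hermitian operators,
\begin{equation}\label{spread}
\sum_{u\in L^*/E^*}\Pi_{uE}=I+q^{-3}\sum_{v\in V}\pi(v)\le2I.
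\end{equation}

Put $Q=\sum_{u\in K^*/F^*}\Pi_{uE}$. The image of $\Pi_{iE}$ is spanned by $\delta_0$. For $b\in F$, the image of $\Pi_{(1+bi)E}$ is spanned by the function $\psi(-b(e,e)/2)$. Therefore
$$Q=\delta_0\delta_0^*+q^{-2}\sum_{a\in F}{\bf1}_a{\bf1}_a^*,$$
where ${\bf1}_a$ is the indicator function of $\{e\mid(e,e)=a\}$. This set has $q^2$ elements if $a=0$, and $q^2\pm q$ otherwise. The functions $\delta_0$ and ${\bf1}_a$ span the fixed space of $M_0$, and on this space $Q$ has eigenvalues $1\pm1/q$. Viewing $w$ as a vector in $\CC^E$, we obtain $ww^*\le\frac q{q-1}Q$.

\vskip 2mm
{\it Step 3: Bound $\theta$.}
Let $t$ run over a transversal of $Z$ in $C$, and $u$ over $K^*/F^*$. The subspaces $tuE$ are distinct: if $t/t'\in K^*E^*$, then $(t/t')^2\in K$, and so $t/t'\in Z$ since $|C|$ is odd. Thus (\ref{spread}) gives
$$\sum_t(tw)(tw)^*\le\frac q{q-1}\sum_{t,u}\Pi_{tuE}\le\frac{2q}{q-1}I.$$
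The Gram matrix of the $c$ vectors $tw$ has the same nonzero eigenvalues as the operator on the left. So $\|\sum_ttw\|^2\le2cq/(q-1)$. By (\ref{theta}), $|\theta|\le\kappa(q+1)/(q-1)$, whence $\theta^2<2\kappa^2$. On the other hand, $n-k>2k$ by (\ref{density}), and $c\ge q+1$. Therefore
$$\frac{k(n-k)}D>\frac{2\kappa^2(c-1)^2}{(q-1)c}>\frac{2\kappa^2(c-2)}{q-1}\ge2\kappa^2.$$
The lemma follows.\qed

\subsection{Measure the orbits of pairs}

Let $h$ be the number of points $\b'$ such that the unordered pair $\{\a,\b'\}$ is an $A$-image of $\{\a,\b\}$.

\begin{lem}\label{orbit}
Let $\{\a,\b\}$ be cyclic, and put $g=\t\s$ and $a=\tr g$.
\begin{itemize}
\item[\rm(1)] We have $h\ge|M_0|/12$.
\item[\rm(2)] Either $h\ge|M_0|/2$, or $\b=r_v\a$ for a unit vector $v$ with $\N((\s v,v))\ne1$.
\item[\rm(3)] If $g$ is a scalar multiple of a unipotent element, or if $q=11$ and $a^3\notin F$, then $h\ge|M_0|$.
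\end{itemize}
\end{lem}
\demo Let $H$ be the centralizer of $g$ in $M_0$. An element of $M_0$ fixing $\b$ conjugates $g$ to a $Z$-multiple of $g$. So $H$ has index at most $3$ in $(M_0)_\b$, and index $1$ unless $d=3$ and $a=0$.

Since $g$ is cyclic, $H\subseteq K[g]$. On $K[g]$ the adjoint map agrees with conjugation by $\s$, so each $x\in H$ satisfies $x^{-1}=\s x\s=x$. If $K[g]$ is a product of $j$ local rings, then $|H|\le2^{j-1}\le4$. This proves (1), and the unipotent case of (3).

Call $g$ {\em split} if it has three distinct eigenvalues in $U$. If $|H|=4$, the three eigenspaces of $g$ are mutually orthogonal, so $g$ is split. It is also split if $d=3$ and $a=0$. Hence a non-split $g$ gives a suborbit of length at least $|M_0|/2$. If $a^d\notin F$, then $a\ne0$ and $\bar a\notin Za$. The element $\s$ of $A$ then moves this suborbit to a different one. This proves (2) and (3) for non-split $g$, and (2) whenever $a^d\notin F$.

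Now let $g$ be split, with eigenvalues $\ld_j$ and orthonormal eigenvectors $e_j$. Then $\s e_j=s_je_j$ and $\t e_j=\ld_js_je_j$ for some $s_j\in U$. Rescaling $e_j$ multiplies $s_j$ by an arbitrary square in $U$. So the signs $\e_j=\chi(s_j)$ are well defined, and $\e_1\e_2\e_3=1$. Up to multiplying all $\ld_j$ by one element of $Z$, the set
$$\cD(\a,\b)=\{(\ld_j,\e_j)\mid j=1,2,3\}$$
is a $T$-invariant of the ordered pair $(\a,\b)$. Reversing the pair replaces $(\ld_j,\e_j)$ by $(\ld_j^{-1},\e_j\chi(\ld_j))$. Applying $\s$ replaces it by $(\ld_j^{-1},\e_j)$.

Suppose that $q=11$ and $a^3\notin F$. The squares in $U$ form the group $\{\pm1\}\times Z$. If all $\ld_j$ were squares, one of them would lie in $Z$, since their product is $1$, and then $a^3\in F$. So some $\chi(\ld_j)=-1$. The two operations above then produce four distinct suborbits of length at least $|M_0|/4$. This completes (3).

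It remains to prove (2) when $a^d\in F$. After multiplying $\t$ by an element of $Z$, we have $(\ld_1,\ld_2,\ld_3)=(1,\mu,\mu^{-1})$ with $\mu\ne\pm1$. If $d=3$ and $a=0$, any of the three eigenvalues can be scaled to $1$, and we arrange that $\e_1=1=\chi(\mu)$.

If $\e_1\ne\chi(\mu)$, then $\mu$ carries the sign $\e_2$ in $\cD(\a,\b)$, and the sign $\e_3\chi(\mu)=-\e_2$ in $\cD(\b,\a)$. Here $a\neq0$ or $d=1$, so the suborbit is not self-paired and has length at least $|M_0|/4$. Thus $h\ge|M_0|/2$.

If $\e_1=\chi(\mu)$, we can rescale $e_3$ so that $s_3=\mu s_2$. Then $\s$ and $\t$ have diagonal matrices $[s_1,s_2,s_3]$ and $[s_1,s_3,s_2]$. They are interchanged by $r_v$, where $v$ is a unit multiple of $e_2+e_3$, and $\N((\s v,v))=(2+\mu+\mu^{-1})/4\ne1$.\qed

\subsection{The proof of Theorem~\ref{cyc}}

We have $n/D=q|M_0|/(q-1)^2$. By Lemmas~\ref{mix} and \ref{eigen},
$$\Bigl||\G(\a,\b)|-\frac{k^2}n\Bigr|\le\epsilon\,\frac{k^2}n,\qquad\hbox{where}\quad\epsilon=\frac{\rho}{q-1}\sqrt{\frac{q|M_0|}h}.$$
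Lemma~\ref{orbit}(1) gives $\epsilon=O(q^{-1/2})$, and (\ref{density}) gives $k/n=\frac13+O(1/q)$. The same formula yields the following numerical bounds.
\begin{itemize}
\item If $q\ge125$, then $k/n>0.33$ and $\rho<2.04$, so $\epsilon<2.04\sqrt{1500}/124<2/3$.
\item If $q\ge17$ and $h\ge|M_0|/2$, then $\rho<2.23$, so $\epsilon<2.23\sqrt{34}/16<1$.
\item If $q=11$ and $h\ge|M_0|$, then $\rho<2.4$, so $\epsilon<2.4\sqrt{11}/10<1$.
\end{itemize}
The three assertions now follow from the corresponding parts of Lemma~\ref{orbit}.\qed

\section{A lower bound of $|\G(\a,\b)|$ for non-cyclic pairs}

\begin{theorem}\label{noncyc}
If $\{\a,\b\}$ is not cyclic, then $|\G(\a,\b)|=(\frac19+O(q^{-1/2}))n$ and
$$|\G(\a,\b)|\ge\frac{q^2-3q^{3/2}-q-8}{3(q^2+q)}\,k.$$
In particular, $|\G(\a,\b)|$ is positive for $q\ge17$, and exceeds $k/10$ for $q\ge125$.
\end{theorem}

For $x\in E$, let $f_x(X)=(X-x)(X-x^q)(X-x^{q^2})\in F[X]$, and put $f_\infty=1$. We need Weil's bound in the following form.

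\begin{prop}\label{weil} {\rm\cite[Theorem 2.1]{Wan}}
Let $P\in F[X]$, and let $\Psi$ be a nontrivial character of $(F[X]/(P))^*$ which is trivial on $F^*$, extended by zero. Then
$$\Bigl|\sum_{x\in E\cup\{\infty\}}\Psi(f_x)\Bigr|\le(\deg P-2)q^{3/2}.$$
\end{prop}

\f{\bf Proof of Theorem~\ref{noncyc}}\hskip10pt
A $2$-dimensional eigenspace of $\s\t$ contains a nonisotropic vector. So $\s\t=zR$, where $z\in U$, $R$ is unitary, and $R-1$ has rank one. Since $\s$ inverts $R$, the image of $R-1$ is spanned by a vector $u\in V_\s$. Thus
\begin{equation}\label{Ru}
R=R_u:x\mapsto x+b(x,u)u
\end{equation}
for some $b\in K^*$. Put $\ld=\det R=z^{-3}=1+b(u,u)$. The condition that $R$ be unitary is $b+\bar b\ld=0$.

Fix $b$, and let $u$ vary over its $M_0$-orbit
$$\cU=\{0\ne u\in V_\s\mid1+b(u,u)=\ld\},\qquad q^2-q\le|\cU|\le q^2+q.$$
The points $Z\s zR_u$ are the $M_0$-images of $\b$. Write a neighbor of $\a$ as $Zt\s$ in the field model, and let $n_t$ be the number of $u\in\cU$ for which $tR_u$ is irreducible. By double counting, $|\cU|\,|\G(\a,\b)|$ is the sum of the numbers $n_t$ over the $k$ neighbors of $\a$. So it suffices to prove
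\begin{equation}\label{nt}
|3n_t-(q^2-q+1)|\le3q^{3/2}+9.
\end{equation}

{\it Step 1: Express $n_t$ as a character sum.}
For $s\in L$, let $g_s\in K[X]$ be the characteristic polynomial of $s$ over $K$. An irreducible $tR_u$ has characteristic polynomial $g_s$ for some $s\in C_\ld\setminus K$, where
$$C_\ld=z^{-1}C=\{s\in L\mid s\bar s=1,\ \N_{L/K}(s)=\ld\}.$$
For any $u\in E$, the characteristic polynomial of $tR_u$ is
$$g_t(X)\Bigl(1-b\,\Tr_{L/K}\frac{tu^2}{X-t}\Bigr),$$
and its value at $t$ is $-btu^2g_t'(t)$. A monic cubic over $K$ is determined by its value at $t$. So this polynomial is $g_s$ if and only if
$$u^2=w_s:=-\frac{g_s(t)}{b\,t\,g_t'(t)}.$$
For $s\in C_\ld$, the map $x\mapsto\bar x$ multiplies $g_s(t)$, $tg_t'(t)$ and $b$ by $-\ld^{-1}t^{-3}$, $t^{-3}$ and $-\ld^{-1}$, respectively. Hence $w_s\in E$. Any nonzero $u\in E$ with $u^2=w_s$ lies in $\cU$, since then $\det R_u=\ld$. Therefore
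$$3n_t=\sum_{s\in C_\ld\setminus K,\ w_s\ne0}(1+\chi_E(w_s)).$$
There are $d$ elements in $C_\ld\cap K$, and at most three $s$ with $w_s=0$. With $\chi_E(0)=0$, these would contribute at most $2d+3\le9$. So (\ref{nt}) follows from
\begin{equation}\label{sum}
\Bigl|\sum_{s\in C_\ld}\chi_E(w_s)\Bigr|\le3q^{3/2}.
\end{equation}

{\it Step 2: Prove {\rm(\ref{sum})}.}
The elements with $s\bar s=1$ are $s=(x+i)/(x-i)$, where $x\in E\cup\{\infty\}$. Let $t$ correspond to $\xi\in E\setminus F$. Then
$$g_s(t)=\Bigl(\frac{2i}{\xi-i}\Bigr)^3\frac{f_x(\xi)}{f_x(i)},\qquad\N_{L/K}(s)=\overline{f_x(i)}/f_x(i).$$
Choose $y\in K^*$ with $\bar y/y=\ld$. Then $s\in C_\ld$ if and only if $f_x(i)/y\in F^*$. In that case $w_s=w_0f_x(\xi)\,y/f_x(i)$, where $w_0$ is independent of $s$ and necessarily lies in $E^*$.

Let $\eta$ run over the $q+1$ characters of $K^*$ that extend $\chi_F$. Their average is $\chi_F$ on $F^*$, and zero elsewhere. Since $\chi_E$ also extends $\chi_F$, we get
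$$\sum_{s\in C_\ld}\chi_E(w_s)=\frac{\chi_E(w_0)}{q+1}\sum_\eta\eta(y)^{-1}\sum_{x\in E\cup\{\infty\}}\chi_E(f_x(\xi))\,\eta(f_x(i)).$$
The map $f\mapsto\chi_E(f(\xi))\eta(f(i))$ is a nontrivial character modulo the quintic $(X^2-i^2)f_\xi(X)$, and it is trivial on $F^*$. Proposition~\ref{weil} now gives (\ref{sum}).\qed

\section{The remaining pairs}

\begin{theorem}\label{rest}
We have $\G(\a,\b)\ne\emptyset$ in each of the following cases:
\begin{itemize}
\item[\rm(1)] $d=1$;
\item[\rm(2)] $d=3$, $q\ge17$, and $\b=r_v\a$ for a unit vector $v$ with $\N((\s v,v))\ne1$;
\item[\rm(3)] $q=11$.
\end{itemize}
\end{theorem}

\subsection{Lines disjoint from $\cS$}

For $u\in K^*$ and $b\in F$, let $\ell(u,b)=\{a\in K\mid\Tr(a/u)=b\}$. This is an affine $F$-line in $K$ with direction $iu$. The next proposition is part of the classification of permutation rational functions of degree three.

\begin{prop}\label{perm} {\rm\cite{FM,DZ}}
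Let $\varphi\in F(X)$ have degree $3$ and permute $F\cup\{\infty\}$. Then, up to composing on both sides with M\"obius maps over the algebraic closure of $F$, $\varphi$ is $X^3$ if $p\ne3$, and is a polynomial if $p=3$.
\end{prop}

\begin{lem}\label{line}
If $\ell(u,b)\cap\cS=\emptyset$, then $b=-\Tr(u^3)/\N(u)^2$ or $b=-3\bar u/u^2$. For $p\ne3$, the second equality forces $u^3\in F$.
\end{lem}
\demo Fix $a\in\ell(u,b)$. The polynomials belonging to the line are
\begin{equation}\label{pencil}
P_{a+iuy}(X)=P_a(X)-iyX(uX+\bar u),\qquad y\in F.
\end{equation}
Put $X_0=-\bar u/u\in U$. Then $P_a(X_0)=X_0^3-1+X_0\bar ub$, which vanishes precisely when $b=-\Tr(u^3)/\N(u)^2$.

Suppose that $P_a(X_0)\ne0$. Then $\varphi(X)=P_a(X)/(iX(uX+\bar u))$ has degree $3$, with simple poles $0$, $\infty$ and $X_0$. It maps $U$ into $F\cup\{\infty\}$, and the substitution $X=(x+i)/(x-i)$ turns it into an element of $F(x)$. By (\ref{root}), every $y\in F$ is a value of $\varphi$ on $U$. So $\varphi$ maps $U$ bijectively onto $F\cup\{\infty\}$.

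By Proposition~\ref{perm}, the right side of (\ref{pencil}) is a cube $(X-\zeta)^3$ for some $y$ in the algebraic closure, and for two such $y$ if $p\neq3$. Comparing coefficients gives $\zeta^3=1$ and $b=3\zeta/u+3\zeta^2/\bar u$. If $p=3$, this says $b=0$. Otherwise it holds for two distinct cube roots of unity $\zeta_1,\zeta_2$. Subtraction gives $\bar u/u=-\zeta_1-\zeta_2$, which is the third cube root of unity. So $u^3\in F$ and $b=-3\bar u/u^2$.\qed

\subsection{The proof of Theorem~\ref{rest}(1) and (2)}

(1) By Lemma~\ref{singer}(3), we may assume that $\a$ and $\b$ are not adjacent. We first find $v$ such that $r_v\b$ is adjacent to $\a$. For this we use the family of involutions considered in \cite[Section 2]{CDL}.

Put $g=\s\t$. As $g$ is not scalar, it cannot fix all $q+1$ isotropic points of $V_\t$. So there is an isotropic $e\in V_\t$ with $\s e\notin\lg e\rg$. Distinct isotropic points are not orthogonal, and hence $u:=(ge,e)=(\s e,e)\ne0$. Choose $v_0\in V_\t\cap e^\perp$ with $\nu:=(v_0,v_0)\ne0$.

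For $x\in K$, put $v=v_0+xe$ and $\eta=\bar x-x$. Then $v':=\t v=v+\eta e$, and $r_v\t r_v=\t r_{v'}r_v$. Since $(v,v)=(v,v')=\nu$, we find
\begin{align*}
\tr(\s r_v\t r_v)&=\tr g+\tfrac2\nu\bigl(2(gv',v)-(gv,v)-(gv',v')\bigr)\\
&=\tr g+\tfrac2\nu\bigl(\eta u_1+\eta\Tr(x)u+\eta^2u\bigr),
\end{align*}
where $u_1=(ge,v_0)+(gv_0,e)$. Fix $\eta\in iF^*$ and vary $\Tr(x)$. The trace then runs over the line $\ell(u,b)$ with
$$b=\Tr\bigl((\tr g)/u\bigr)+\tfrac2\nu\bigl(\Tr(\eta u_1/u)+2\eta^2\bigr).$$
This is a polynomial of degree two in $\eta/i\in F^*$, so it takes at least $(q-1)/2\ge3$ values. By Lemma~\ref{line}, one of these lines meets $\cS$. Hence $\b'=r_v\b$ is adjacent to $\a$ for some $v$.

By Lemma~\ref{singer}(3), some clique containing $\a$ and $\b'$ has a vertex $\g$ fixed by $r_v$. If $\g$ were $\a$ or $\b'$, then $\a$ would be adjacent to $\b$. So $\g$ is adjacent to both $\a$ and $\b'$. Applying $r_v$, we see that $\g$ is also adjacent to $\b$.

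\vskip 3mm
(2) It suffices to find a neighbor of $\a$ fixed by $r_v$. The isotropic points fixed by $\s$ lie on a nondegenerate conic, so at most two of them lie in $v^\perp$. Choose isotropic $e,e'\in v^\perp$ with $(e,e')=1$ and $u:=(\s e,e)\ne0$.

For $z\in U$, let $\t_z$ be the conjugation that sends $e,e',v$ to $ze$, $ze'$, $z_0z^{-2}v$. Here $z_0\in U$ is chosen so that $\t_1\in\cX$, and then all $\t_z$ lie in $\cX$. For $y\in F$, let $n_y$ be the transvection $x\mapsto x+iy(x,e)e$. It is inverted by $\t_z$. So $\t_zn_y$ lies in $\cX$, and it fixes $\lg v\rg$. We have
$$\tr(\s\t_zn_y)=\bar zu_0+z^2u_1+iy\bar zu,$$
where $u_0=(\s e,e')+(\s e',e)$ and $u_1=\bar z_0(\s v,v)$. As $y$ varies, this runs over $\ell(\bar zu,b_z)$, where $b_z=\Tr(u_0/u)+\Tr(z^3u_1/u)$. By Lemma~\ref{line}, this line meets $\cS$ unless
$$\Tr\Bigl(\frac{u_0}u\Bigr)+\Tr\Bigl(\frac{z^3}u\Bigl(u_1+\frac{\bar u}u\Bigr)\Bigr)=0\qquad\hbox{or}\qquad z^6=(u/\bar u)^3.$$
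Since $\N(u_1)\ne1$, we have $u_1+\bar u/u\ne0$. So each equation has at most six solutions $z\in U$. As $|U|\ge18$, the result follows.\qed

\subsection{The proof of Theorem~\ref{rest}(3)}

Let $q=11$ and $i^2=-1$. The nonzero squares in $F$ are $1,3,4,5,9$. Substitute $X=(x+i)/(x-i)$ in $P_a$, where $a=a_1+a_2i$. By (\ref{root}), $a\notin\cS$ if and only if $a_2=0$ or
$$a_1+a_2x=\frac{3x^2-1}{x^2+1}\quad\hbox{for some }x\in F.$$
For $x=0,\pm1,\pm2,\pm3,\pm4,\pm5$ the right side is $10,1,0,7,6,2$. This gives Table~1. Note that $\cS$ contains all twelve elements of norm $7$, namely $\pm5\pm2i$, $\pm3\pm3i$ and $\pm2\pm5i$.

\begin{table}[ht]
\caption{The elements $a_1+a_2i$ of $\cS$ for $q=11$}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$a_2$&$\pm1$&$\pm2$&$\pm3$&$\pm4$&$\pm5$\\ \hline
$a_1$&$1,3,5,6$&$0,5,6,8$&$0,1,2,3,8$&$2,7,9$&$2,9$\\ \hline
\end{tabular}
\end{center}
\end{table}

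{\it Step 1: Reduce to two configurations.}
We may multiply $\t$ by an element of $Z$. So by Theorem~\ref{cyc}(3), we may assume that one of the following holds: $\tr(\s\t)\in F\setminus\{3\}$; or $\s\t=zR_u$ as in (\ref{Ru}), with $z\in\{\pm1,\pm i\}$. If $z=-1$, the trace is $-1$. If the trace lies in $F\setminus\{3\}$, then $1$ is a simple eigenvalue, so $\s$ and $\t$ have a common nonisotropic fixed vector. This is also true if $z=1$, since they then agree on $u^\perp$.

Let $e_1,e_2,e_3$ be the standard basis. After conjugating in $\SU(3,11)$, and interchanging $\s$ and $\t$ if necessary, we have $\s e_1=se_1$ and
\begin{center}
(a) \ $\t e_1=se_1$,\qquad or\qquad(b) \ $\t=[-1,i,i]\,\s$,
\end{center}
where the brackets denote a diagonal matrix. A further diagonal conjugation multiplies $s$ by any square in $U$. So we may take $s=-\bar y_0/y_0$, where $y_0=1$ or $y_0=1+i$. Put $\nu=\N(y_0)\in\{1,2\}$.

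\vskip 2mm
{\it Step 2: Pass to a sphere.}
The members of $\cX$ sending $e_1$ to $se_1$ have matrices
$$\begin{pmatrix}s&0&0\\0&\bar s\bar w&\eta y_0\\0&\eta y_0&w\end{pmatrix},\qquad w\in K,\quad\eta\in F,\quad\N(w)+\nu\eta^2=1.$$
We identify them with the unit vectors $(w,\eta)$ of the $3$-dimensional quadratic space $Y=K\oplus F$, whose bilinear form is $\frac12\Tr(w\bar w')+\nu\eta\eta'$. The group $\SU(e_1^\perp)$ acts on the lower block $S$ by $S\mapsto gSg^T$. This is a linear isometric action on $Y$ with kernel $\{\pm1\}$. Its image is $\PSL(2,11)$, which must be the derived group ${\rm O}(Y)'$.

The quotient ${\rm O}(Y)/{\rm O}(Y)'$ has order $4$. It is generated by any two reflections in vectors whose norms are a nonzero square and a nonsquare. By Witt's theorem, ${\rm O}(Y)$ is transitive on linearly independent pairs of unit vectors with a given inner product. Also, ${\rm O}(Y)'$ is transitive on unit vectors.

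Let $\t_0\in\cX$ be the conjugation sending $e_1,e_2,e_3$ to $ie_2,ie_1,e_3$. Its product with $(w,\eta)$ has trace $w$. Hence every member of
$$\cZ=\{(w,\eta)\mid\N(w)+\nu\eta^2=1,\ w\in\cS\}$$
is adjacent to $Z\t_0$.

\vskip 2mm
{\it Step 3: Case {\rm(b)}.}
By transitivity, we may take $\s=(3+3i,4)$ if $\nu=1$, and $\s=(1-i,4)$ if $\nu=2$. Then $\tr(\t\t_0)$ is $8+3i$ or $1+i$, respectively. By Table 1, $Z\t_0\in\G(\a,\b)$.

\vskip 2mm
{\it Step 4: Case {\rm(a)}.}
We show that every pair of distinct unit vectors has an ${\rm O}(Y)'$-image in $\cZ$.

Let $\nu=2$. The set $\cZ$ is invariant under the reflections in $(i,0)$ and $(0,1)$, of norms $1$ and $2$. So it suffices to find an ${\rm O}(Y)$-image. Now $\cZ$ contains the antipodal pair $\pm(2i,2)$, and the six vectors
$$(1+i,\pm4),\qquad(3+i,\pm1),\qquad(2+3i,\pm4).$$
Their inner products with $(2i,2)$ are $7,8,6,9,0,1$. Together with their negatives, these exhaust $F$. This settles $\nu=2$.

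Let $\nu=1$. The orthogonal complement of a unit vector is now anisotropic. So two distinct unit vectors with inner product $\pm1$ are antipodal. The set
$$\cZ_0=\{(w,\pm4)\mid\N(w)=7\}\subseteq\cZ$$
is invariant under the reflections in all nonzero vectors $(w,0)$, and both square classes of norms occur among these. The inner products within $\cZ_0$ are $7x\pm5$, where $x=\frac12\Tr(z)\in\{0,\pm1,\pm3,\pm5\}$ for $z\in U$. These are all the nonzero elements of $F$.

Finally, $(3i,5)$ and $(3+3i,-4)$ are orthogonal members of $\cZ$. As an unordered pair they are preserved by the reflection in their common normal, which has square norm, and by the reflection in their difference, which has norm $2$. So the ${\rm O}(Y)'$-orbit of this pair contains every orthogonal pair of unit vectors.\qed

\section{$\soc(G)=\Ree(q)$ and $M_0=\ZZ_2\times\PSL(2,q)$}

In this section $T=\Ree(q)$, where $q=3^m\ge27$ and $m$ is odd. We use the following known facts.

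\begin{prop}\label{ree} {\rm\cite{Ward,LN}, \cite[Proposition 4.9.1]{GLS}}
\begin{itemize}
\item[\rm(1)] The group $T$ has one class of involutions, of size $q^2(q^2-q+1)$ and with centralizer $M_0$ of order $q(q^2-1)$. A Sylow $2$-subgroup is $\ZZ_2^3$, and its normalizer induces on it a group of order $21$.
\item[\rm(2)] Every element of prime order greater than $3$ is conjugate into one of the cyclic Hall subgroups $A_0,A_1,A_2,A_3$, of odd orders $\frac{q-1}2$, $\frac{q+1}4$, $q-\sqrt{3q}+1$, $q+\sqrt{3q}+1$. A nontrivial element of $A_j$ has centralizer $\ZZ_2\times A_0$, $\ZZ_2^2\times A_1$, $A_2$, $A_3$, respectively, and an involution inverting it inverts $A_j$. The normalizers of $A_2$ and $A_3$ are Frobenius groups with complement $\ZZ_6$.
\item[\rm(3)] Distinct Sylow $3$-subgroups meet trivially. Such a subgroup $Q$ has exponent $9$ and normalizer $Q\rtimes\ZZ_{q-1}$, and $\ZZ_{q-1}$ acts regularly on $Z(Q)\setminus\{1\}$. A real element of order $3$ in $Q$ lies in $Z(Q)$ and has centralizer $Q$. An element $g\in Q$ of order $9$ has centralizer $\lg g\rg Z(Q)$.
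\item[\rm(4)] The least degree of a nontrivial character of $T$ is $q^2-q+1$.
\item[\rm(5)] An element of $\Aut(T)\setminus T$ of prime order $r$ is conjugate to a field automorphism. So $r\mid m$, and its centralizer in $T$ is $\Ree(q^{1/r})$.
\end{itemize}
\end{prop}

\f{\bf Proof of Theorem~\ref{mainRee}}\hskip10pt
Identify $\O$ with the set of involutions of $T$, and put $n=|\O|$. Call $g\in A_2\cup A_3$ {\em good} if, for every prime $r\mid m$, no element of $\Ree(q^{1/r})$ has the same order as $g$. Let $\G$ be the graph joining $x,y\in\O$ when $xy$ is conjugate to a good element. It is $\Aut(T)$-invariant. By Proposition~\ref{ree}(2) and (5), no element of prime order in $\Aut(T)$ centralizes two adjacent involutions. So every edge is a base for $G$, and it suffices to find common neighbors in $\G$.

\vskip 2mm
{\it Step 1: Measure the valency $k$ of $\G$.}
The group $A_2\times A_3$ is cyclic of order $q^2-q+1$, which is coprime to $3(q^2-1)$. Let $q_0=q^{1/r}$. An element of $\Ree(q_0)$ of order coprime to $3(q_0^2-1)$ has order dividing one of $q_0\pm\sqrt{3q_0}+1$. So $r$ rules out at most $2q_0$ of the $2q$ nontrivial elements of $A_2\cup A_3$.

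We have $\sum_{r\mid m}q^{1/r}\le q/9$. Indeed, equality holds for $q=27$, and for $q\geq243$ the sum is less than $\frac32q^{1/3}$. Hence at least $16q/9$ elements are good. For $j=2,3$, there are $|T|/(6|A_j|)$ conjugates of $A_j$. They meet pairwise trivially, and each is inverted by $|A_j|$ involutions. So each involution inverts $|M_0|/6$ of them, and
$$k\ge\frac{|M_0|}6\cdot\frac{16q}9>\frac8{27}n.$$

{\it Step 2: Pairs in long suborbits.}
Let $x\neq y$ be involutions such that $g=xy$ has order neither $2$ nor $3$. If $3$ divides the order of $g$, then by Proposition~\ref{ree}(3) $g$ has order $9$, and $x$ inverts its centralizer. Otherwise the order of $g$ has a prime divisor greater than $3$, and Proposition~\ref{ree}(2) applies. In both cases $|T_x\cap T_y|\le4$.

Apply Lemma~\ref{mix} with $D=q^2-q+1$, $h\ge|M_0|/4$ and $\rho<19/8$. Its hypothesis holds by Proposition~\ref{ree}(4). Since
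$$\rho^2\frac n{Dh}<\Bigl(\frac{19}8\Bigr)^2\frac{4q}{q^2-1}\le\frac{361}{64}\cdot\frac{108}{728}<1,$$
the vertices $x$ and $y$ have a common neighbor.

\vskip 2mm
{\it Step 3: The other pairs.}
If $xy$ has order $2$, let $\Delta$ be the set of seven involutions in a Sylow $2$-subgroup containing $x$ and $y$. By Proposition~\ref{ree}(1), its normalizer is transitive on the $21$ unordered pairs from $\Delta$.

If $xy$ has order $3$, then $xy\in Z(Q)$ for a Sylow $3$-subgroup $Q$. The involution $x$ normalizes $Q$, so it lies in a complement $H\cong\ZZ_{q-1}$ and inverts $Z(Q)$. Let $\Delta=xZ(Q)$. This is a set of $q$ involutions containing $x$ and $y$, on which $Z(Q)H$ is $2$-transitive.

In either case, if $x$ and $y$ had no common neighbor, the neighborhoods of the members of $\Delta$ would be pairwise disjoint. This would give $7k\le n$, contrary to Step 1.\qed

\end{document}
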